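\documentclass[oneside,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Diffc}{\operatorname{Diff}_{\mathrm{c}}}

\numberwithin{equation}{section}

\begin{document}

\title{Vanishing geodesic distance on diffeomorphism groups:\\
a short proof for critical Sobolev exponents}
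\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jerrard and Maor proved that the right-invariant $W^{n/p,p}$-metric, $p>n$, has
vanishing geodesic distance on the compactly supported diffeomorphisms of an
$n$-dimensional manifold. We give a short, self-contained proof, which covers
all dimensions and all exponents $0<s<1$, $sp\le n$ at once. It rests on one
estimate: a separated family of small cubes can be shrunk by any factor, at a
small cost that is bounded independently of the factor. This removes the
balancing of rates from the original construction. It also makes the
displacement energy criterion and the simplicity of the diffeomorphism group
unnecessary.
\end{abstract}

\section{Introduction, preliminaries and main theorem}

A norm on vector fields assigns a length to every path of diffeomorphisms. For
weak norms, the infimum of these lengths can be zero even when the endpoints
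differ. This was discovered in \cite{EP93} for Hamiltonian diffeomorphisms, and
in \cite{MM05} for the $L^2$-norm on the full diffeomorphism group.

For the Sobolev norms $W^{s,p}$ on an $n$-dimensional manifold, the range of
this phenomenon was determined in several stages. The norms $H^s$ with $s<1/2$,
and $H^{1/2}$ on the circle, were treated in \cite{BBHM13,BBM13}. Jerrard and
Maor \cite{JM19a} settled the subcritical range $s<\min\{1,n/p\}$, and Bauer,
Harms and Preston \cite{BHP20} the critical norm $H^{1/2}$ in dimension one. The
last case, $s=n/p<1$ in any dimension, is the main theorem of \cite{JM19b}. The
purpose of this paper is to give a simpler proof of that theorem.

\paragraph{Setting}
Throughout, $0<s<1$ and $1\le p<\infty$, and $(\M,\g)$ is a Riemannian manifold
of dimension $n\ge1$ and of bounded geometry (the injectivity radius is
positive, and the curvature and each of its covariant derivatives are bounded).
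A \emph{path} in the group $\Diffc(\M)$ of compactly supported diffeomorphisms
is a smooth family $\vp_t$, with $t$ in a compact interval, whose velocity
$u_t=\pl_t\vp_t\circ\vp_t^{-1}$ vanishes outside a fixed compact set. The path
is \emph{supported in} $K$ if every $\vp_t$ fixes all points outside $K$. The
\emph{geodesic distance} is
\[
\dist_{s,p}(\vp_0,\vp_1):=\inf\int\|u_t\|_{W^{s,p}(\M)}\,dt ,
\]
where the infimum is over all paths from $\vp_0$ to $\vp_1$. We write
$\cost(\vp):=\dist_{s,p}(\id,\vp)$. The paths $\vp_t$ and $\vp_t\circ\psi$ have
the same velocity, so $\dist_{s,p}(\vp_0,\vp_1)=\cost(\vp_1\circ\vp_0^{-1})$.
Symmetry and the triangle inequality then give
\begin{equation}\label{eq:group}
\cost(\vp^{-1})=\cost(\vp),\qquad
\cost(\vp\circ\psi)\le\cost(\vp)+\cost(\psi).
\end{equation}

\begin{definition}
For a scalar or vector-valued function $f$ on $\R^n$, set
\[
\|f\|_{s,p}^p:=\|f\|_{L^p}^p+
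\iint_{\R^n\times\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy .
\]
The norm $W^{s,p}(\M)$ is assembled from this one using a locally finite
partition of unity and normal coordinates; see \cite[Section~2.2]{BBM13}.
\end{definition}

Let
\[
Q:=[0,1]^n,\qquad \Omega:=(-1,2)^n .
\]
Consider a chart that identifies an open subset of $\M$ with a neighborhood of
$\overline\Omega$. We call the set corresponding to $Q$ a \emph{coordinate
cube}; every point of $\M$ is interior to one. Diffeomorphisms in
$\Diffc(\Omega)$ are extended by the identity, to $\M$ or to $\R^n$. Smooth
cutoffs and smooth changes of coordinates act boundedly on $W^{s,p}$-functions
supported in a fixed compact set \cite[Sections~4.2.2 and~4.3.2]{Tri92}. Hence,
if $\vp_t$, $0\le t\le T$, is the flow of a field $u_t$ compactly supported in
$\Omega$, then
\begin{equation}\label{eq:chart}
\cost(\vp_T)\le C\int_0^T\|u_t\|_{s,p}\,dt ,
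\end{equation}
with the Euclidean norm on the right. Here and below, $C$ denotes constants
that depend only on $n$, $s$, $p$ and the chart. We need one elementary bound
on this norm.

\begin{lemma}\label{lem:interp}
If $f$ is smooth and supported in $\Omega$, with $|f|\le a$ and $|df|\le b$ for
some $0<a\le b$, then $\|f\|_{s,p}\le Ca^{1-s}b^s$.
\end{lemma}

\begin{proof}
We have $\|f\|_{L^p}\le Ca\le Ca^{1-s}b^s$. The integrand of the double
integral vanishes unless $x$ or $y$ is in $\Omega$, so that integral is at most
\[
2|\Omega|\int_{\R^n}\frac{\min\{2a,b|h|\}^p}{|h|^{n+sp}}\,dh
=2|\Omega|\,(a^{1-s}b^s)^p\int_{\R^n}\frac{\min\{2,|h|\}^p}{|h|^{n+sp}}\,dh .
\]
The last integral is finite because $0<s<1$.
\end{proof}

\paragraph{Main result}
We prove the following.

\begin{theorem}\label{thm:main}
Let $\M$ be as above, and let $s\in(0,1)$ and $p\in[1,\infty)$ satisfy
$sp\le n$. If $\vp_0,\vp_1\in\Diffc(\M)$ are joined by a path, then
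$\dist_{s,p}(\vp_0,\vp_1)=0$.
\end{theorem}

The main theorem of \cite{JM19b} is the case $p>n$, $s=n/p$. The range of
exponents cannot be enlarged: if $s\ge1$ or $sp>n$, distinct diffeomorphisms are
at positive distance \cite[Theorem~2.4]{JM19a}.

Each of the two conditions on the exponents provides a cheap motion. Since
$sp\le n$, a bump of height one can have small norm, and a traveling bump pushes
a thin tube of points over a long distance; this is the construction of
\cite{BBHM13,BHP20}. Since $s<1$, small cubes can be squeezed cheaply. The
scheme that combines the two (split into tubes, squeeze, transport, expand) is
due to Jerrard and Maor \cite{JM19a,JM19b}, and we keep it.

In the critical case the tubes must be extremely thin. The cost of the squeezing
flows of \cite{JM19b} grows with the squeezing factor, so it has to be balanced
against a capacity estimate. This leads there to two stages of squeezing and a
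doubly exponential factor. We let the support of the vector field shrink
together with the cubes, which is a continuous version of their second stage.
The cost is then bounded \emph{uniformly in the factor}. We may therefore choose
any bump of small norm first and squeeze as much as it requires, and no rates
need to be computed.

The same estimate replaces the algebraic part of the argument. In \cite{JM19b} a
cube is moved off itself. The theorem then follows from the displacement energy
criterion of \cite{EP93,She17,BHP20} and from the simplicity of the identity
component of $\Diffc(\M)$, a deep result \cite{Eps70,Thu74}. We instead move the
cube into a small cube, and show that every path supported in a small cube has a
cheap endpoint. For this we conjugate by a contraction of bounded cost and
rescale. That idea is due to Bauer and Maor \cite{BM21}, who combined it with
fragmentation to bound the diameter of $\Diff(S^n)$ for stronger norms. The
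contribution here is to apply such contractions to a whole lattice of cubes, and
to obtain vanishing directly from them. The question of a direct proof for
$H^{1/2}$ in dimension one, avoiding simplicity, was raised in \cite{BKP16}.

\section{Squeezing and small supports}

In this section we reduce Theorem~\ref{thm:main} to compressing a coordinate
cube at small cost. Fix a chart as above and $\delta\in(0,1/4)$. We begin with
the squeezing estimate, which will be used with $d=n$ and with $d=n-1$.

\begin{lemma}[Squeezing]\label{lem:squeeze}
Write $\R^n=\R^{n-d}\times\R^d$. Let $Z\subset[0,1]^d$ satisfy
$|z-z'|_\infty\ge4\delta$ for all distinct $z,z'\in Z$. For every
$\lambda\in(0,1)$ there are $\Psi\in\Diffc(\Omega)$ and $\psi\in\Diffc(\R^d)$
such that
\begin{enumerate}
\item $\Psi(x,y)=(x,\psi(y))$ for all $x\in[0,1]^{n-d}$ and $y\in\R^d$;
\item $\psi(y)=z+\lambda(y-z)$ whenever $z\in Z$ and $|y-z|_\infty\le\delta$;
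\item $\cost(\Psi)\le C\delta^{1-s}$, with $C$ independent of $\lambda$,
$\delta$ and $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w\in C_c^\infty((-2,2)^d;\R^d)$ with $w(y)=y$ on $[-1,1]^d$, and
$\chi\in C_c^\infty((-1,2)^{n-d})$ with $\chi=1$ on $[0,1]^{n-d}$ (if $d=n$,
there is no $x$ variable and $\chi=1$). For $0\le t\le1-\lambda$ set
\[
w_t(y):=-\delta\sum_{z\in Z}w\Big(\frac{y-z}{(1-t)\delta}\Big),
\qquad u_t(x,y):=\big(0,\chi(x)w_t(y)\big).
\]
Let $\psi$ and $\Psi$ be the flows of $w_t$ and $u_t$ at time $1-\lambda$. Then
(1) holds. The summands are supported in the cubes $|y-z|_\infty<2\delta$, which
are disjoint and lie in $(-1,2)^d$. If $|y-z|_\infty\le\delta$, then
$w_t(z+(1-t)(y-z))=-(y-z)$. So $t\mapsto z+(1-t)(y-z)$ is a trajectory of $w_t$,
which gives (2). Finally, $|u_t|\le C\delta$ and $|du_t|\le C/(1-t)$. By
\eqref{eq:chart} and Lemma~\ref{lem:interp},
\[
\cost(\Psi)\le C\delta^{1-s}\int_0^1\frac{dt}{(1-t)^s}
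=\frac{C}{1-s}\,\delta^{1-s}. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:small}
Suppose that $\Phi\in\Diffc(\Omega)$ maps $Q$ into $[0,\delta]^n$. Then every
path $(\vp_t)_{t\in[0,1]}$ that starts at $\id$ and is supported in $Q$
satisfies
\[
\cost(\vp_1)\le2\cost(\Phi)+C\delta^{1-s}.
\]
\end{proposition}

\begin{proof}
The path $\gamma_t:=\Phi\circ\vp_t\circ\Phi^{-1}$ is supported in
$[0,\delta]^n$. Let $v_t$ be its velocity, and let $A>0$ bound $|v_t|$ and
$|dv_t|$ for all $t$. Take $\Psi$ from Lemma~\ref{lem:squeeze} with $d=n$ and
$Z=\{0\}$. Since $\Psi(y)=\lambda y$ on $[0,\delta]^n$,
\[
\Psi\circ\gamma_t\circ\Psi^{-1}(y)=\lambda\gamma_t(y/\lambda).
\]
The velocity $\lambda v_t(y/\lambda)$ of this path is bounded by $\lambda A$,
and its derivative by $A$. By \eqref{eq:chart} and Lemma~\ref{lem:interp}, its
endpoint costs at most $CA\lambda^{1-s}$. Now \eqref{eq:group} gives
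\[
\cost(\vp_1)\le2\cost(\Phi)+2\cost(\Psi)+CA\lambda^{1-s}
\le2\cost(\Phi)+C\delta^{1-s}+CA\lambda^{1-s}.
\]
Let $\lambda\to0$.
\end{proof}

To pass from a cube to $\M$ we use the classical fragmentation lemma (see
\cite[Chapter~2]{Ban97}), whose short proof we include.

\begin{lemma}[Fragmentation]\label{lem:frag}
The endpoint of a path starting at $\id$ is a finite composition of endpoints of
paths starting at $\id$, each supported in a coordinate cube.
\end{lemma}

\begin{proof}
Let the velocity $u_t$ of the path $(\vp_t)_{t\in[0,1]}$ vanish outside the
compact set $K$. Cover $K$ by the interiors of coordinate cubes
$Q_1,\dots,Q_N$. Choose smooth $\rho_j\ge0$, supported in the interior of $Q_j$,
with $\sum\rho_j\le1$ everywhere and $\sum\rho_j=1$ on $K$. Let $r>0$ be smaller
than the distance from $\supp\rho_j$ to $\M\setminus Q_j$, for every $j$.
Cutting the path into short pieces $\vp_t\circ\vp_{t_i}^{-1}$,
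$t_i\le t\le t_{i+1}$, and reparametrizing each by $[0,1]$, we may assume that
$|u_t|_\g\le r$.

Let $\vp^j_t$ be the flow of $(\rho_1+\dots+\rho_j)u_t$, so that $\vp_t^0=\id$
and $\vp_t^N=\vp_t$. If $q\notin Q_j$, the curve $\vp_t^{j-1}(q)$ has length at
most $r$ and therefore misses $\supp\rho_j$. It is then also a trajectory of the
$j$-th field, so $\vp_t^j(q)=\vp_t^{j-1}(q)$. Thus
$h_t^j:=(\vp_t^{j-1})^{-1}\circ\vp_t^j$ is supported in $Q_j$, and
$\vp_1=h_1^1\circ\dots\circ h_1^N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The assumption $sp\le n$ enters only through the next lemma, which states the
well-known fact that points have zero capacity. Averages of dilates are also
used for this purpose in \cite{BBHM13,BHP20}. Since we need no rate, a soft
argument is enough.

\begin{lemma}\label{lem:bump}
Let $sp\le n$ and $\delta,\e>0$. There is a function
$\xi\in C_c^\infty((-\delta,\delta)^n)$ with $\xi\ge0$, $\xi=1$ near the origin,
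and $\|\xi\|_{s,p}<\e$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty((-\delta,\delta)^n)$ be nonnegative and equal to $1$
near the origin. The dilates $\eta_j(x):=\eta(jx)$, $j\ge1$, share these
properties, and so do their finite convex combinations. The two terms of
$\|\eta_j\|_{s,p}^p$ scale as $j^{-n}$ and $j^{sp-n}$. If $sp<n$, take
$\xi=\eta_j$ with $j$ large. If $sp=n$, then $p>1$, so $W^{s,p}(\R^n)$ is
reflexive, being isometric to a closed subspace of
$L^p(\R^n)\times L^p(\R^{2n})$. The sequence $\eta_j$ is bounded in this space
and tends to $0$ in $L^p$, so it tends weakly to $0$. By Mazur's lemma
\cite[Corollary~3.8]{Bre11}, the weak limit of a sequence is a strong limit of
finite convex combinations of its terms. One of these serves as $\xi$.
\end{proof}

\paragraph{Strategy of the proof}
Fix a chart and $\delta\in(0,1/4)$. We construct $\Phi\in\Diffc(\Omega)$ with
\begin{equation}\label{eq:goal}
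\Phi(Q)\subset[0,\delta]^n,\qquad\cost(\Phi)\le C\delta^{1-s},
\end{equation}
one coordinate at a time. Write $m=n-1$ and $(x,y)\in\R\times\R^m$. We split $Q$
into $4^m$ families of tubes parallel to the $x$-axis, and push each family into
$\{x\le\delta\}$. (If $n=1$, then $\R^m$ is a point, there is a single tube, and
the squeezing in Step~III is the identity.)

\paragraph{Step I: splitting the cube into tubes}
Divide the grid $\delta\Z^m\cap[0,1]^m$ into its $4^m$ residue classes $Z_I$
modulo $4\delta\Z^m$, and set $L_I:=Z_I+[-\delta,\delta]^m$. The sets $L_I$
cover $[0,1]^m$, and each $Z_I$ satisfies the hypothesis of
Lemma~\ref{lem:squeeze}. In Steps II and III the index $I$ is fixed.

\paragraph{Step II: pushing thin tubes}
Take $\xi$ from Lemma~\ref{lem:bump} with $\e=\delta/\#Z_I$. Then choose
$\lambda\in(0,1)$ so small that $\xi=1$ on $[-\lambda\delta,\lambda\delta]^n$.
For $0\le t\le1-\delta$ set
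\[
v_t(x,y):=-\sum_{z\in Z_I}\xi\big(x-(1-t),\,y-z\big)\,\pl_x ,
\]
and let $\Theta(x,y)=(\theta(x,y),y)$ be the flow of $v_t$ at time $1-\delta$.
The summands have disjoint supports in $\Omega\cap\{x>0\}$, and
$\|v_t\|_{s,p}\le\delta$. Hence $\cost(\Theta)\le C\delta$.

The flow preserves the order of points on each line $\R\times\{y\}$. It fixes
$(0,y)$ and never increases $x$. If $y\in Z_I+[-\lambda\delta,\lambda\delta]^m$,
then $t\mapsto(1-t,y)$ is a trajectory, so $\theta(1,y)=\delta$. Therefore, for
$x\in[0,1]$,
\begin{equation}\label{eq:theta}
0\le\theta(x,y)\le x\ \text{ for all }y,\qquad
\theta(x,y)\le\delta\ \text{ for }y\in Z_I+[-\lambda\delta,\lambda\delta]^m .
\end{equation}

\paragraph{Step III: pushing thick tubes}
Apply Lemma~\ref{lem:squeeze} with $d=m$, $Z=Z_I$ and this $\lambda$, so that
$\psi(L_I)=Z_I+[-\lambda\delta,\lambda\delta]^m$. Set
\[
\Phi_I:=\Psi^{-1}\circ\Theta\circ\Psi .
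\]
However small $\lambda$ is, \eqref{eq:group} gives
$\cost(\Phi_I)\le C\delta^{1-s}$. For $(x,y)\in Q$, the number
$x':=\theta(x,\psi(y))$ lies in $[0,1]$ by \eqref{eq:theta}. Hence
$\Theta(\Psi(x,y))=(x',\psi(y))=\Psi(x',y)$, and
\begin{equation}\label{eq:PhiI}
\Phi_I(x,y)=(x',y),\qquad 0\le x'\le x,\qquad x'\le\delta\ \text{ if }y\in L_I .
\end{equation}

\paragraph{Step IV: completing the proof}
Compose the $4^m$ maps $\Phi_I$ in any order. By \eqref{eq:PhiI}, each of them
sends $Q$ into itself, preserves $y$ there, and does not increase $x$. Every
$y\in[0,1]^m$ lies in some $L_I$. So the composition sends each $(x,y)\in Q$ to
a point $(x',y)$ with $x'\in[0,\delta]$. Repeat the construction with each of
the other coordinates in the role of $x$, and let $\Phi$ be the composition of
the $n$ resulting maps. Then $\Phi(Q)\subset[0,\delta]^n$. As $\Phi$ has $n4^m$
factors, each of cost at most $C\delta^{1-s}$, this proves \eqref{eq:goal}.

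By Proposition~\ref{prop:small}, the endpoint of any path that starts at $\id$
and is supported in $Q$ costs at most $C\delta^{1-s}$. Since $\delta$ is
arbitrary, it has cost zero, and this holds for every coordinate cube. Finally,
let $\vp_t$ be a path from $\vp_0$ to $\vp_1$. Applying Lemma~\ref{lem:frag} to
$\vp_t\circ\vp_0^{-1}$ and using \eqref{eq:group}, we obtain
\[
\dist_{s,p}(\vp_0,\vp_1)=\cost(\vp_1\circ\vp_0^{-1})=0 ,
\]
which proves Theorem~\ref{thm:main}. \qed

{\footnotesize
\begin{thebibliography}{BBHM13}

\bibitem[Ban97]{Ban97}
A.~Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer,
1997.

\bibitem[BBHM13]{BBHM13}
M.~Bauer, M.~Bruveris, P.~Harms, and P.~W. Michor, \emph{Geodesic distance for
right invariant Sobolev metrics of fractional order on the diffeomorphism
group}, Ann. Global Anal. Geom. \textbf{44} (2013), 5--21.

\bibitem[BBM13]{BBM13}
M.~Bauer, M.~Bruveris, and P.~W. Michor, \emph{Geodesic distance for right
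invariant Sobolev metrics of fractional order on the diffeomorphism group. II},
Ann. Global Anal. Geom. \textbf{44} (2013), 361--368.

\bibitem[BHP20]{BHP20}
M.~Bauer, P.~Harms, and S.~C. Preston, \emph{Vanishing distance phenomena and
the geometric approach to SQG}, Arch. Ration. Mech. Anal. \textbf{235} (2020),
1445--1466.

\bibitem[BKP16]{BKP16}
M.~Bauer, B.~Kolev, and S.~C. Preston, \emph{Geometric investigations of a
vorticity model equation}, J. Differential Equations \textbf{260} (2016),
478--516.

\bibitem[BM21]{BM21}
M.~Bauer and C.~Maor, \emph{Can we run to infinity? The diameter of the
diffeomorphism group with respect to right-invariant Sobolev metrics}, Calc.
Var. Partial Differential Equations \textbf{60} (2021); arXiv:1910.04834.

\bibitem[Bre11]{Bre11}
H.~Brezis, \emph{Functional analysis, Sobolev spaces and partial differential
equations}, Springer, 2011.

\bibitem[EP93]{EP93}
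Y.~Eliashberg and L.~Polterovich, \emph{Bi-invariant metrics on the group of
Hamiltonian diffeomorphisms}, Internat. J. Math. \textbf{4} (1993), 727--738.

\bibitem[Eps70]{Eps70}
D.~B.~A. Epstein, \emph{The simplicity of certain groups of homeomorphisms},
Compositio Math. \textbf{22} (1970), 165--173.

\bibitem[JM19a]{JM19a}
R.~L. Jerrard and C.~Maor, \emph{Vanishing geodesic distance for right-invariant
Sobolev metrics on diffeomorphism groups}, Ann. Global Anal. Geom. \textbf{55}
(2019), 631--656.

\bibitem[JM19b]{JM19b}
R.~L. Jerrard and C.~Maor, \emph{Geodesic distance for right-invariant metrics
on diffeomorphism groups: critical Sobolev exponents}, Ann. Global Anal. Geom.
\textbf{56} (2019), 351--360.

\bibitem[MM05]{MM05}
P.~W. Michor and D.~Mumford, \emph{Vanishing geodesic distance on spaces of
submanifolds and diffeomorphisms}, Doc. Math. \textbf{10} (2005), 217--245.

\bibitem[She17]{She17}
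E.~Shelukhin, \emph{The Hofer norm of a contactomorphism}, J. Symplectic Geom.
\textbf{15} (2017), 1173--1208.

\bibitem[Thu74]{Thu74}
W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math.
Soc. \textbf{80} (1974), 304--307.

\bibitem[Tri92]{Tri92}
H.~Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.

\end{thebibliography}
}

\end{document}
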